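\documentclass{article}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\newcommand{\F}{\mathbf F}
\newcommand{\Z}{\mathbf Z}
\newcommand{\A}{\mathbf A}
\newcommand{\T}{\mathbf T}
\newcommand{\GL}{\mathbf{GL}}
\newcommand{\SL}{\mathbf{SL}}
\newcommand{\Sp}{\mathbf{Sp}}
\newcommand{\Un}{\mathbf U}
\newcommand{\Or}{\mathbf O}
\newcommand{\Fbar}{\overline{\mathbf F}_2}
\newcommand{\Lm}{\mathrm{L_{mot}}}
\newcommand{\rad}{\mathfrak r}
\newcommand{\sm}{\smallsetminus}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\sq}{sq}
\newcommand{\sect}[1]{\par\bigskip\centerline{\bf #1}\nopagebreak\medskip}
\newcommand{\subs}[2]{\par\medskip\noindent #1. {\bf #2}\par\nopagebreak}
\newenvironment{stm}[1]{\par\medskip\noindent{\bf #1} - \itshape}{\par\medskip}
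\newcommand{\pf}[1][Proof]{\par\noindent{\it #1.} }

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\large\bf Self-dual normal bases over commutative rings of characteristic 2}

\sect{Introduction}

Let $G$ be a finite group, and let $G_0$ be the subgroup generated by the squares and the elements of order 2. A $G$-Galois algebra $L$ over a commutative ring $R$ carries the $G$-invariant form $q_L(x,y)=\Tr_{L/R}(xy)$, called its $G$-trace form. Our starting point is the following theorem of Serre:

\begin{stm}{Theorem A {\rm ([Se 14, th.6.1.5])}}
Let $L$ and $L'$ be $G$-Galois algebras over a field of characteristic $2$. The $G$-forms $q_L$ and $q_{L'}$ are isomorphic if and only if the $G/G_0$-Galois algebras $L^{G_0}$ and $L'^{G_0}$ are isomorphic.
\end{stm}

When $L'$ is split, an isomorphism $q_L\simeq q_{L'}$ amounts to a {\it self-dual normal basis} of $L$, that is, a basis $(gx)_{g\in G}$ which is orthonormal for $q_L$. Thus a Galois extension of fields of characteristic 2 has such a basis exactly when $G=G_0$ ([Se 14, th.B]). The groups of odd order and the abelian groups had been treated in [Ba 89] and [BL 90].

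We shall remove the hypothesis that the base is a field. One new obstruction is obvious: $L$ need not have a normal basis at all. For $G$ abelian of odd order, and any $R$, Mazur [Ma 01] showed that there is no other, extending a theorem of Kersten and Michali\v cek on cyclic groups; he left open the case of non-abelian groups of odd order. These groups have since been studied by Cassou-Nogu\`es and Taylor [CT 25], over henselian local rings and over rings of algebraic integers.

The general answer needs one definition. Let $V$ be a simple $\F_2[G]$-module, and let $F_V$ be the finite field $\End_G(V)$. Put $V_L=(L\otimes V)^G$; it is a projective module over $R\otimes F_V$. We call $V$ {\it exceptional} if it has a $G$-invariant quadratic form $\kappa$ over $F_V$ whose polar form $b$ is non-degenerate and satisfies
$$b(v,tv)=0\quad\hbox{for all $v\in V$ and all $t\in G$ of order 2.}$$
The form $\kappa$ is then unique up to a scalar, and it makes $V_L$ a quadratic space.

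\begin{stm}{Theorem B}
Let $R$ be any commutative $\F_2$-algebra, and let $L$ and $L'$ be $G$-Galois algebras over $R$. The $G$-forms $q_L$ and $q_{L'}$ are isomorphic if and only if the following three conditions hold:

{\rm (a)} The $R[G]$-modules $L$ and $L'$ are isomorphic.

{\rm (b)} The $G/G_0$-Galois algebras $L^{G_0}$ and $L'^{G_0}$ are isomorphic.

{\rm (c)} For every exceptional $V$, the quadratic spaces $V_L$ and $V_{L'}$ are isometric.
\end{stm}

Here are some consequences and complements.

\noindent $\bullet$ If $R$ is semi-local, or if $G$ is a 2-group, Theorem A holds without change (corollary 5.3.1).

\noindent $\bullet$ Many groups have no exceptional module, among them the groups of odd order and the nilpotent, symmetric and alternating groups (\S4.5). In particular, {\it in characteristic $2$, a Galois algebra of odd degree which has a normal basis has a self-dual one}. So Mazur's question has a positive answer in characteristic 2. In characteristic 0 the answer is negative for every non-abelian group of odd order (\S6.3).

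\noindent $\bullet$ Condition (c) cannot be omitted, even when $G=G_0$ and $L$ is a domain (\S6.2).

\smallskip

The main step is a statement with no finite group in it. It plays the part of the vanishing theorem over perfect fields in [Se 14, th.C].

\begin{stm}{Theorem C}
Let $k$ be a perfect field of characteristic $2$, and let $R$ be a perfect $k$-algebra.

{\rm (i)} Two non-degenerate alternating forms on the same finitely generated projective $R$-module are isometric.

{\rm (ii)} Let $k'/k$ be a quadratic extension. Two non-degenerate hermitian forms on the same finitely generated projective $R\otimes_kk'$-module are isometric.
\end{stm}

There is no condition on the rank, or on the dimension of $R$. [For a free module of rank 4, assertion (i) can be deduced from the theorem of Swan and Towber [ST 75] on unimodular rows $(a^2,b,c)$.]

Two such forms differ by a self-adjoint automorphism $y$, and a self-adjoint square root of $y$ would be an isometry. Over a perfect field, square roots of this kind are used in [Se 14, \S4.4]. Over a ring they do not exist in general. We prove that they exist {\it up to $\A^1$-homotopy}, and this suffices by the representability theorems of Asok, Hoyois and Wendt. The model is Harris's theorem [Ha 61] that the fibration $\mathrm{SU}(2n)\to\mathrm{SU}(2n)/\mathrm{Sp}(n)$ splits at odd primes. Asok, Fasel and Hopkins [AFH 22] have obtained motivic splittings of this kind after inverting a factorial. In our situation no prime can be inverted, and passing to perfect rings has to take the place of inverting 2. That it should do so is suggested by the theorem of Hiller [Hi 81] and Kratzer [Kr 80] on the $K$-groups of perfect rings.

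The formalism is set up in \S1 and applied to odd-dimensional quadrics in \S2. Theorem C follows by induction on the rank (\S3). In \S4 we find the image of the unitary group of $\F_2[G]$ modulo the radical; this is where exceptional modules appear. Theorem B is proved in \S5, and the counterexamples are in \S6.

\medskip
\noindent{\it Notation.} Base rings are commutative. An $\F_2$-algebra is {\it perfect} if $x\mapsto x^2$ is bijective; the perfection $R^{\rm perf}$ of $R$ is the direct limit of $R$ under this map. Unadorned tensor products are over $\F_2$. The identity component of an algebraic group $K$ is written $K^0$.

\sect{\S1 - Motivic homotopy after perfection}

In \S\S1--3, $k$ is a perfect field of characteristic 2. When a quadratic extension $k'/k$ is given, we write $z\mapsto\bar z$ for its conjugation. For a quasi-projective $k$-scheme $X$, we write $\Res X$ for the Weil restriction of $X_{k'}$. It has an involution $\gamma$ induced by conjugation.

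\subs{1.1}{Results used.}

A {\it space} is a presheaf of homotopy types on the category Sm of smooth separated $k$-schemes of finite type. Every $k$-scheme defines a space. Limits, colimits and quotients of spaces are meant in the homotopical sense. Stalks, homotopy sheaves and connectivity refer to the Nisnevich topology. A space is {\it motivic} if it is $\A^1$-invariant and satisfies Nisnevich descent; $\Lm$ denotes the corresponding localization. We put $\T=\A^1/(\A^1\sm0)$.

(1.1.1) ([MV 99]) The functor $\Lm$ commutes with finite products, and $X\to\Lm X$ is surjective on $\pi_0$ of stalks. Motivic spaces are stable under filtered colimits. They are the limits of their Postnikov towers, and equivalences between them are detected on stalks.

(1.1.2) (Purity, [MV 99, \S3, th.2.23 and prop.2.24]) Let $D\subset X$ be a closed immersion in Sm, with ideal $\mathcal I$ and normal bundle $N$. Let $\mathcal D=\Spec\mathcal O_X[\lambda,\lambda^{-1}\mathcal I]$; the ideal generated by $\lambda^{-1}\mathcal I$ defines $D\times\A^1\subset\mathcal D$. The inclusions of the fibres $\lambda=1$ and $\lambda=0$ give motivic equivalences
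$$X/(X\sm D)\ \to\ \mathcal D/(\mathcal D\sm(D\times\A^1))\ \leftarrow\ N/(N\sm D)=\Th(N).$$

(1.1.3) (Morel [Mo 12, cor.6.2 and th.6.38]; see also [HK 20] and [Bac 24]) If $Z$ is a pointed motivic space and $i\geqslant2$, all the Eilenberg--MacLane spaces of the sheaf $\pi_i(Z)$ are motivic. The functor $\Lm$ preserves simple connectivity.

(1.1.4) ([AHW 20, th.2.4] and [AHW 18, th.2.2.4, 2.2.5, 2.3.5]) Call a reductive $k$-group {\it isotropic} if each almost $k$-simple factor of its derived group contains $\mathbf G_m$. Let $K'\subset K$ be two such groups. Let $BK$ be the space of Nisnevich-locally trivial $K$-torsors, and let $K/K'$ be the Nisnevich quotient sheaf. Then $\Lm K=\Omega\Lm BK$, and $\Lm K'\to\Lm K\to\Lm(K/K')$ is a fibre sequence. For $S\in{\rm Sm}$ affine, one has
$$\pi_0(\Lm BK(S))=H^1_{\rm Nis}(S,K)\quad\hbox{and}\quad\Lm(K/K')(S)\simeq(K/K')(S\times\Delta^\bullet).$$

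This applies to $\GL_n$, $\SL_n$, $\Sp_{2n}$ and $\Res\GL_n$. It also applies to the unitary group $\Un_n$ of the form $\sum z_i\bar z_i$ on $k'^n$: it is a torus for $n=1$, and for $n\geqslant2$ the vector $(1,1,0,\dots,0)$ is isotropic.

\subs{1.2}{The functor $\Pi$.}

For $S\in{\rm Sm}$, put $S_n=\Spec\mathcal O_S^{1/2^n}$. Since $k$ is perfect, $S\mapsto S_n$ is an autoequivalence of Sm, isomorphic to base change by an automorphism of $k$. The limit of the $S_n$ is $S^{\rm perf}$. For a space $X$, define
$$X^\flat(S)=\varinjlim\nolimits_n X(S_n)\qquad\hbox{and}\qquad\Pi X=\Lm(X^\flat).$$
The functor $X\mapsto X^\flat$ commutes with colimits and finite limits. It preserves motivic equivalences, motivic spaces and simple connectivity. Hence $\Pi X\simeq(\Lm X)^\flat$. In particular, $\Pi$ commutes with finite products, and the fibre sequences of (1.1.4) remain such with $\Pi$ in place of $\Lm$.

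A map $f$ is a {\it $\Pi$-equivalence} if $\Pi f$ is an equivalence. These maps are stable under colimits and finite products, and they include the motivic equivalences. If $X$ is a $k$-scheme of finite type, then $X^\flat(S)=X(S^{\rm perf})$. So the $\Pi$-equivalences also include the {\it perfect isomorphisms}: by this we mean the morphisms of such schemes which are bijective on points with values in perfect $k$-algebras.

For $X$ pointed, we write $\varpi_i(X)$ for the $i$-th homotopy sheaf of $\Pi X$.

Let $X$ be an affine scheme representing a sheaf $K/K'$ as in (1.1.4). The space $S\mapsto\Lm X(S_{k'})$ is motivic, and on affine $S$ it agrees with $(\Res X)(S\times\Delta^\bullet)$. It is therefore $\Lm\Res X$. Since a finite algebra over a henselian local ring is a product of such rings, we get
$$\Pi(\Res X)(S)\simeq\Pi X(S_{k'})\quad\hbox{and}\quad\varpi_i(\Res X)(S)=\varpi_i(X)(S_{k'}).\leqno(1.2.1)$$

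\subs{1.3}{Two lemmas.}

\begin{stm}{Lemma 1.3.1}
Let $f:X'\to X$ be a morphism in {\rm Sm}. Let $D\subset X$ and $D'\subset X'$ be smooth divisors such that $f^*D=2D'$ and $2D$ is principal. Assume that $D'\to D$ and $X'\sm D'\to X\sm D$ are $\Pi$-equivalences. Then $\Sigma f_+:\Sigma X'_+\to\Sigma X_+$ is a $\Pi$-equivalence.
\end{stm}

\pf In view of the cofibre sequence $X/(X\sm D)\to\Sigma(X\sm D)_+\to\Sigma X_+$, it is enough to show that $X'/(X'\sm D')\to X/(X\sm D)$ is a $\Pi$-equivalence.

Use the notation of (1.1.2). The map $f$ and the substitution $\lambda\mapsto\lambda^2$ define a morphism $\mathcal D'\to\mathcal D$, under which the inverse image of $D\times\A^1$ is, as a set, $D'\times\A^1$. On the fibres at 1 this morphism is $f$. On the fibres at 0 it is the composite $N'\to N'^{\otimes2}=f^*N\to N$, where the first arrow is squaring. We are thus reduced to the maps $\Th(N')\to\Th(f^*N)\to\Th(N)$.

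For any line bundle $M$, the squaring map $M\to M^{\otimes2}$ is a perfect isomorphism, and so is its restriction to the complements of the zero sections. This settles the first map. It also allows us to replace $N$ by the trivial bundle $N^{\otimes2}$ in the second, which then becomes the $\Pi$-equivalence $D'_+\wedge\T\to D_+\wedge\T$.

\begin{stm}{Lemma 1.3.2}
Let $f:X'\to X$ be a pointed map such that $\Sigma f_+$ is a $\Pi$-equivalence. Let $Z$ be a pointed motivic space which is either simply connected, or the loop space of a pointed motivic space. Then $\Map_*(\Pi X,Z)\to\Map_*(\Pi X',Z)$ is an equivalence.
\end{stm}

\pf It is enough to treat the unpointed mapping spaces. If $Z=\Omega W$, use $\Map(\Pi X,Z)=\Map_*(\Sigma X^\flat_+,W)$. If $Z$ is simply connected, it is the limit of a tower of principal fibrations, each stage being the fibre of a map from the preceding one to $K(\pi_iZ,i+1)=\Omega K(\pi_iZ,i+2)$, with $i\geqslant2$. By (1.1.3), the first case applies to these Eilenberg--MacLane spaces. Passing to fibres and to the limit gives the result.

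\sect{\S2 - Odd-dimensional quadrics}

\subs{2.1}{Statement.}

Let $j\geqslant2$, and let $(M,q)$ be one of the following quadratic spaces of dimension $2j$ over $k$, with a marked vector $e$:

(2.1.1) \ $M=k^j\times k^j$, \ $q(x,y)=\sum x_iy_i$, \ $e=(e_j,e_j)$;

(2.1.2) \ $M=k'^j$, \ $q(z)=\sum z_i\bar z_i$, \ $e=e_j$.

\noindent Let $Q$ be the affine quadric $q=1$, pointed by $e$. As a Nisnevich sheaf, $Q$ is $\GL_j/\GL_{j-1}$ in the first case, where $g$ acts by $(g,{}^tg^{-1})$. It is $\Un_j/\Un_{j-1}$ in the second case. Local sections exist by Witt's theorem and Hensel's lemma.

Let $b$ be the polar form of $q$; it is alternating. If $q(m)$ is invertible, let $s_m$ be the reflection $u\mapsto u+b(u,m)m/q(m)$. We shall use several times the following fact, which is special to characteristic 2:

(2.1.3) {\it If $u,v$ are points of $Q$ with $b(u,v)=0$, the points $(1+\lambda)u+\lambda v$ all lie on $Q$ and are orthogonal to one another.}

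\begin{stm}{Proposition 2.1.4}
The space $\Pi Q$ is connected. For $i\geqslant1$:

{\rm (a)} $\varpi_i(Q)$ is a sheaf of $\Z[1/2]$-modules. If $v\in Q(k)$ is orthogonal to $e$, then $s_v$ acts on it by $-1$.

{\rm (b)} In case $(2.1.2)$, the map $\varpi_i(Q)\to\varpi_i(\Res Q)^\gamma$ is an isomorphism.
\end{stm}

\subs{2.2}{Connectivity.}

\begin{stm}{Lemma 2.2.1}
The space $\Pi Q$ is connected, and it satisfies the hypothesis made on $Z$ in lemma $1.3.2$.
\end{stm}

\pf The sum of two copies of a non-degenerate plane is hyperbolic. So if $j=2$, then $M$ is hyperbolic and $Q\simeq\SL_2$. Now $\Pi\SL_2=\Omega\Pi B\SL_2$, and this space is connected because $\SL_2$ of a local ring is generated by elementary matrices.

If $j\geqslant3$, we use a standard purity argument, cf.\ [ADF 17]. Write $q=q_0(z)+\sum_{i=1}^rx_iy_i$, where $r=j-1$ and $q_0$ is a non-degenerate binary form with $q_0(z_0)=1$ for some $z_0$. Let $D\subset Q$ be given by $x=0$; it is smooth of codimension $r$, with trivial normal bundle. Let $E\simeq\A^r$ be given by $z=z_0$, $y=0$. The map $x:Q\sm D\to\A^r\sm0$ is a Zariski-locally trivial bundle of affine spaces, and $E\sm D$ is a section of it. Hence $E\sm D\to Q\sm D$ is a motivic equivalence. As $E$ is contractible, $Q$ is motivically equivalent to the cofibre of
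$$\T^{\wedge r}\simeq E/(E\sm D)\ \to\ Q/(Q\sm D)\simeq D_+\wedge\T^{\wedge r}.$$
Both terms are motivically $r$-fold suspensions, and $r\geqslant2$. By (1.1.3), $\Lm Q$ is simply connected; hence so is $\Pi Q$.

\subs{2.3}{The reflection map.}

Let $P$ be the complement of the quadric $q=0$ in the projective space of lines of $M$. The map $Q\to P$ is a perfect isomorphism, so we may identify $\Pi P$ with $\Pi Q$, and likewise for their Weil restrictions. The advantage of $P$ is that its hyperplane sections are smooth. Consider
$$\mu:P\times P\to P\times P,\qquad\mu(m,u)=(u,s_mu).$$
Let $\Delta\subset P\times P$ be the divisor $b=0$. It is smooth, being open in an incidence variety, and $2\Delta$ is the divisor of the symmetric function $b(u,v)^2/q(u)q(v)$. We have
$$b(u,s_mu)=b(u,m)^2/q(m),\quad\hbox{hence}\quad\mu^*\Delta=2\Delta.\leqno(2.3.1)$$
Outside $\Delta$, the map $\mu$ is a perfect isomorphism. Indeed, let $u,v$ be points of $Q$ over a perfect ring, with $b(u,v)$ invertible. By (2.3.1), the only point $m$ of $Q$ with $s_mu=v$ is $m=b(u,v)^{-1/2}(u+v)$.

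We derive two maps from $\mu$. The first is obtained by fixing $u=e$:
$$\sq:P\to P,\qquad m\mapsto s_me.$$
The second is defined in case (2.1.2). The map $\mu$ carries the involution $(m,u)\mapsto(m,s_mu)$ to the exchange of factors, and both involutions preserve $\Delta$. Twisting by $k'/k$, we get a morphism
$$\mu':X\to\Res P,\qquad(m,u)\mapsto u,$$
where $X$ is the scheme of pairs $(m,u)\in P\times\Res P$ with $\bar u=s_mu$. We point $X$ by $(e,e)$.

\begin{stm}{Lemma 2.3.2}
The maps $\Sigma\sq_+$ and $\Sigma\mu'_+$ are $\Pi$-equivalences.
\end{stm}

\pf We apply lemma 1.3.1, the divisors $D'$ and $D$ being those deduced from $\Delta$. By what precedes, it only remains to see that $D'\to D$ is a $\Pi$-equivalence. For this we may replace $P$ by $Q$.

In the case of $\sq$, both divisors are $\{m\in Q:b(m,e)=0\}$. This scheme contracts to $e$ by (2.1.3).

In the case of $\mu'$, the equation $b(m,u)=0$ implies $\bar u=s_mu=u$. Thus
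$$D'=\{(m,u)\in Q\times Q:b(m,u)=0\},\qquad D=\{u\in\Res Q:b(u,\bar u)=0\}.$$
The composite of the diagonal $Q\to D'$ with $D'\to D$ is the inclusion $Q\to D$. By (2.1.3), the homotopy $(m,(1+\lambda)m+\lambda u)$ retracts $D'$ onto $Q$. Next choose $\omega\in k'$ with $\omega+\bar\omega=1$. For $u\in D$, the point $a=\omega u+\bar\omega\bar u$ is fixed by conjugation. The point $(1+\lambda)a+\lambda u$ and its conjugate lie on the line joining $u$ and $\bar u$. By (2.1.3) again, this homotopy stays in $D$, and it retracts $D$ onto $Q$. The lemma follows.

\subs{2.4}{Proof of proposition 2.1.4 (a).}

By lemmas 1.3.2, 2.2.1 and 2.3.2, precomposition with $\Pi\sq$ is a bijection on the pointed homotopy classes of self-maps of $\Pi Q$. Hence $\Pi\sq$ is an equivalence.

Let $O$ be the orthogonal group of $q$. Define pointed maps $c:Q\to O$ and $p:O\to Q$ by $c(v)=s_vs_e$ and $p(g)=ge$. Since $s_ee=e$, we have $p\circ c=\sq$. So on the sheaves $\varpi_i$, the map $c_*$ is injective and $p_*$ is surjective. As $O$ is a group, $\varpi_i(O)$ is abelian, and products of maps to $O$ induce sums. In particular, $\varpi_i(Q)$ is abelian.

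The identity $c(s_ev)=c(v)^{-1}$ now shows that $s_e$ acts on $\varpi_i(Q)$ by $-1$. The identities
$$c(p(g))=g\,(s_egs_e)^{-1}\quad\hbox{and}\quad p(s_egs_e)=s_ep(g)$$
give $p_*c_*p_*=p_*-(s_e)_*p_*=2p_*$. Thus the automorphism $\sq_*=p_*c_*$ is multiplication by 2. Finally, if $b(v,e)=0$, the reflections along the line joining $e$ to $v$ fix $e$, so they form a pointed homotopy from $s_e$ to $s_v$.

\subs{2.5}{Proof of proposition 2.1.4 (b).}

Let $m:X\to P$ be the first projection. By the same three lemmas, there is a pointed map $\nu:\Pi\Res Q\to\Pi Q$, unique up to pointed homotopy, such that $\nu\circ\Pi\mu'\simeq\Pi m$. [One may think of $\nu(u)$ as the midpoint of $u$ and $\bar u$.] Restricting to the diagonal $P\to X$ shows that $\nu$ is a left inverse of $\Pi Q\to\Pi\Res Q$. The involution $(m,u)\mapsto(m,\bar u)$ of $X$ lifts $\gamma$ and does not change $m$. By uniqueness, $\nu\circ\gamma\simeq\nu$.

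Put $\mathcal M=\varpi_i(Q)$. By (1.2.1), we obtain homomorphisms $\nu_S:\mathcal M(S_{k'})\to\mathcal M(S)$, natural in $S$, such that
$$\nu_S\circ{\rm res}={\rm id}\qquad\hbox{and}\qquad\nu_S\circ\gamma=\nu_S.$$
In particular the restriction map res is injective.

Apply this to $S'=S_{k'}$. Then $\mathcal M(S'_{k'})=\mathcal M(S')^2$, the restriction is the diagonal, and $\gamma$ exchanges the factors. Hence $\nu_{S'}(x,y)=(x+y)/2$. The map $\mathcal M(S_{k'})\to\mathcal M(S'_{k'})$ induced by $S'\to S$ is $x\mapsto(x,\gamma x)$. Naturality therefore gives ${\rm res}(\nu_Sx)=(x+\gamma x)/2$, so every $\gamma$-invariant $x$ lies in the image of res.

\sect{\S3 - Alternating and hermitian forms over perfect rings}

\subs{3.1}{Notation.}

We treat the two cases of Theorem C together; a {\it form} will mean a non-degenerate form of the kind considered, of rank $d\geqslant1$.

In the alternating case, $d=2n$. The standard form has for matrix $J$ the direct sum of $n$ blocks $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$, and we put $\Gamma=\GL_d$, $K=\Sp_d$.

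In the hermitian case, the standard form is the unit form, and we put $\Gamma=\Res\GL_d$, $K=\Un_d$.

Let $h$ be the standard form, let $g\mapsto g^*$ be its adjunction, and put $\sigma(g)=(g^*)^{-1}$. Let $Y\subset\Gamma$ be the closed subscheme of those $y$ for which $h(y\,\cdot,\cdot)$ is alternating (resp.\ hermitian). Such a $y$ satisfies $y^*=y$. Since $h(y^2v,w)=h(yv,yw)$, the scheme $Y$ is stable under $y\mapsto y^2$.

(3.1.1) {\it Over a perfect local $k$-algebra $B$, every form is isometric to the standard one; that is, every $y\in Y(B)$ can be written $g^*g$ with $g\in\Gamma(B)$.}

For alternating forms this holds over any local ring. A hermitian form over a local ring $B$ has an orthogonal basis, and its diagonal entries lie in $B^\times$. If $B$ is perfect they are squares, hence norms.

\subs{3.2}{The analogue of Harris's theorem.}

\begin{stm}{Proposition 3.2.1}
For every $i\geqslant0$, $\varpi_i(\Gamma)$ is a sheaf of $\Z[1/2]$-modules, and $\varpi_i(K)\to\varpi_i(\Gamma)^\sigma$ is an isomorphism.
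\end{stm}

\pf Let $K_j$ be either $\GL_j$ or $\Un_j$. The torus $K_1$ is a motivic space. So $\varpi_0(K_1)=K_1^\flat$, on which squaring is bijective, and the higher $\varpi_i(K_1)$ vanish. For $j\geqslant2$, put $Q_j=K_j/K_{j-1}$. We have an exact sequence
$$\cdots\to\varpi_i(K_{j-1})\to\varpi_i(K_j)\to\varpi_i(Q_j)\to\cdots\to\varpi_0(K_j)\to0.\leqno(3.2.2)$$
By proposition 2.1.4 (a) and induction on $j$, all its terms are sheaves of $\Z[1/2]$-modules. With (1.2.1), this proves the first assertion. Note that on such sheaves, taking the invariants of an involution is an exact functor.

{\it Hermitian case.} The pair $(\Gamma,\sigma)$ is isomorphic to $(\Res\Un_d,\gamma)$, compatibly with the inclusions of $\Un_d$. The sequence (3.2.2) maps to the $\gamma$-invariants of the corresponding sequence for Weil restrictions, which is exact by (1.2.1). The map $\varpi_i(\Un_j)\to\varpi_i(\Res\Un_j)^\gamma$ is an isomorphism for $j=1$, by Galois descent. By proposition 2.1.4 (b) and the five lemma, it is one for all $j$.

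{\it Alternating case.} Put $\tau(g)={}^tg^{-1}$. We have $\sigma(g)=J\tau(g)J^{-1}$, and $J$ is a product of elementary matrices since $\det J=1$. Hence $\sigma$ and $\tau$ have the same action on $\varpi_i(\GL_{2n})$.

The involution $\tau$ preserves the chain of the $\GL_j$, so it acts on (3.2.2). On $Q_j$ it exchanges $x$ and $y$. This exchange is the product of the reflections in the $j$ vectors $(e_l,e_l)$, which all lie on $Q_j$ and are orthogonal to $e$. By proposition 2.1.4 (a), $\tau$ acts on $\varpi_i(Q_j)$ by $(-1)^j$. It also acts by $-1$ on $\varpi_0(\GL_1)$. Taking invariants, we get isomorphisms $\varpi_i(\GL_{2n-2})^\tau\simeq\varpi_i(\GL_{2n-1})^\tau$ for $n\geqslant1$, and an exact sequence
$$\cdots\to\varpi_i(\GL_{2n-1})^\tau\to\varpi_i(\GL_{2n})^\tau\to\varpi_i(Q_{2n})\to\cdots$$
Now $(x,y)\mapsto(x,Jy)$ identifies $Q_{2n}$ with the scheme of hyperbolic pairs, so that $Q_{2n}=\Sp_{2n}/\Sp_{2n-2}$. The exact sequence of $\Sp_{2n-2}\to\Sp_{2n}\to Q_{2n}$ maps to the one just written. We conclude by the five lemma and induction on $n$.

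\subs{3.3}{Square roots up to homotopy.}

\begin{stm}{Proposition 3.3.1}
The map $s:Y\to Y$, $y\mapsto y^2$, is a $\Pi$-equivalence.
\end{stm}

\pf We check this on the stalk at a henselian local ring $\mathcal O$ of a smooth $k$-scheme. Put $B=\mathcal O^{\rm perf}$. Let $C$ be $B$ in the alternating case and $B\otimes_kk'$ in the hermitian case, so that $\Gamma(B)=\GL_d(C)$. The ring $C$ is perfect and semi-local; thus $\SL_d(C)$ is generated by elementary matrices. Write $\mathcal Y$ and $\mathcal G$ for the stalks of $\Pi Y$ and $\Pi\Gamma$. By (1.1.1), every component of $\mathcal Y$ contains a point of $Y(B)$.

{\it Components.} The determinant $Y\to\mathbf G_m$ gives a map $\pi_0(\mathcal Y)\to B^\times$, which is surjective since every unit is a square. It is also injective. Indeed, suppose that $y=g^*g$ and $y'=g'^*g'$ have the same determinant. In the alternating case this means $(\det g)^2=(\det g')^2$, whence $\det g=\det g'$. In the hermitian case $\det g/\det g'$ has norm 1, and we can make it equal to 1 by multiplying $g'$ on the left by a diagonal unitary matrix. In both cases $g^{-1}g'$ is then a product of elementary matrices, so $y$ and $y'$ are in the same component. Thus $s$ acts on $\pi_0(\mathcal Y)=B^\times$ by squaring, which is bijective.

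{\it The groups $\pi_i(\mathcal Y,y)$, for $i\geqslant1$.} Let $p:\Gamma\to Y$ be the map $g\mapsto g^*g$, and let $c:Y\to\Gamma$ be the inclusion. By (3.1.1), $p$ induces a $\Pi$-equivalence from the Nisnevich quotient $K\backslash\Gamma$ to $Y$. So $\Pi K\to\Pi\Gamma\to\Pi Y$ is a fibre sequence. By proposition 3.2.1, $p_*$ identifies $\pi_i(\mathcal Y,1)$ with the quotient of $\pi_i(\mathcal G,1)$ by its $\sigma$-invariants. Since $g^*g=\sigma(g)^{-1}g$, we have $c_*p_*=1-\sigma$. Therefore $c_*$ is an isomorphism of $\pi_i(\mathcal Y,1)$ onto the part of $\pi_i(\mathcal G,1)$ where $\sigma=-1$. The adjunction $g\mapsto g^*$ acts as $-\sigma$, so we have proved the case $y=1$ of:

(3.3.2) {\it For $y\in Y(B)$, the map $c_*$ identifies $\pi_i(\mathcal Y,y)$ with the subgroup of $\pi_i(\mathcal G,y)$ fixed by adjunction.}

The general case follows. Indeed, if $y=g^*g$, the automorphism $z\mapsto g^*zg$ of the $B$-scheme $\Gamma$ preserves $Y$, commutes with adjunction, and sends 1 to $y$.

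{\it Squaring on $\Gamma$.} It commutes with adjunction. By (3.3.2), it is enough to show that it induces a bijection $\pi_i(\mathcal G,y)\to\pi_i(\mathcal G,y^2)$. As $y^{-2}(yz)^2=(y^{-1}zy)z$, this map becomes, after translation, the endomorphism $1+\theta$ of $\pi_i(\mathcal G,1)$, where $\theta$ is induced by conjugation by $y^{-1}$.

Scalar matrices and elementary matrices act trivially by conjugation on $\pi_i(\mathcal G,1)$. So the action of $\GL_d(C)$ factors through $C^\times/C^{\times d}$. This group has odd exponent, because $C^\times$ is 2-divisible. Hence $\theta^l=1$ for some odd $l$, and
$$(1+\theta)(1-\theta+\cdots+\theta^{l-1})=2.$$
By proposition 3.2.1, $1+\theta$ is invertible.

\subs{3.4}{Proof of Theorem C.}

After decomposing $R$ into a finite product, we may assume that the module has constant rank $d$. It is the image of an idempotent matrix of some size. The idempotents of that size and of rank $d$ form a smooth affine $k$-scheme (a Weil restriction in the hermitian case). The pairs of forms on their image are parametrized by the complement of a divisor in a vector bundle over that scheme. This gives a smooth affine $k$-scheme $S$, with a module $M$ and two forms $h_0,h_1$, from which our data are obtained by pull-back. Since $R$ is perfect, $\Spec R\to S$ factors through every $S_n$. It is thus enough to prove that $h_0\simeq h_1$ over some $S_n$.

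Let $\mathcal F$ be the space whose value on a smooth scheme is the groupoid of forms of rank $d$ on it. By (3.1.1), every form on a smooth scheme $S'$ becomes Zariski-locally standard on some $S'_n$. Hence $(BK)^\flat\simeq\mathcal F^\flat$, and (1.1.4) gives
$$\pi_0(\Pi\mathcal F(S))=\varinjlim\nolimits_n\pi_0(\mathcal F(S_n)).\leqno(3.4.1)$$

Let $\mathcal Z$ be the space of triples $(M,h_0,h_1)$ in which $h_0$ is Nisnevich-locally standard. It has two projections $p_0,p_1:\mathcal Z\to\mathcal F$. Writing $h_1=h_0(y\,\cdot,\cdot)$ identifies $\mathcal Z$ with the sheafified homotopy quotient of $Y$ by the conjugation action of $K$. This quotient is the colimit of the simplicial space $[r]\mapsto K^r\times Y$. The map $s$ is $K$-equivariant, so by proposition 3.3.1 it induces a $\Pi$-equivalence
$$s:\mathcal Z\to\mathcal Z,\qquad(M,h_0,h_0(y\,\cdot,\cdot))\mapsto(M,h_0,h_0(y\,\cdot,y\,\cdot)).$$
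The automorphism $y$ of $M$ defines an isomorphism of functors $p_1\circ s\simeq p_0\circ s$. As $\Pi s$ is an equivalence, $\Pi p_0$ and $\Pi p_1$ are homotopic.

After replacing $S$ by some $S_n$, our triple is a point of $\mathcal Z(S)$. So $h_0$ and $h_1$ have the same class in $\pi_0(\Pi\mathcal F(S))$, and (3.4.1) completes the proof.

\sect{\S4 - The unitary group of $\F_2[G]$ modulo the radical}

\subs{4.1}{The group $U$.}

Let $A=\F_2[G]$, with the involution $g^*=g^{-1}$, and let $\rad$ be its radical. Let $U$ be the $\F_2$-group scheme whose $R$-points are the $u=\sum x_gg\in R[G]$ such that $u^*u=1$ and $\sum x_g=1$. It contains $G$. We take the following facts from [Se 14].

(4.1.1) The group $U$ is smooth (Merkurjev), and the full unitary group scheme of $A$ is $U\times\boldsymbol\mu_2$ ([Se 14, \S5.1]).

(4.1.2) The group $U/U^0$ is commutative, and $G_0\subset U^0$ ([Se 14, cor.3.3.3 and th.5.3.1]).

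(4.1.3) The projection $G\to G/G_0$ extends to a homomorphism $U\to G/G_0$ ([Se 14, prop.5.4.3]).

\subs{4.2}{The group $H$.}

Decompose $A/\rad$ into indecomposable algebras with involution. One factor is $\F_2$, and the image of $U$ in it is trivial. To each of the other factors we attach a simple module $V$, with $F=F_V$, and an $\F_2$-group $H_V$. There are three types.

(4.2.1) The factor is $\End_F(V)\times\End_F(V)^{\rm opp}$, and the involution exchanges its two components. We put $H_V=\Res_{F/\F_2}\GL(V)$.

(4.2.2) The factor is $\End_F(V)$, and the involution is adjoint to a hermitian form relative to a quadratic extension $F/F^+$. We let $H_V$ be the Weil restriction, from $F^+$ to $\F_2$, of the unitary group of this form.

(4.2.3) The factor is $\End_F(V)$, and the involution is adjoint to a symmetric $F$-bilinear form $b$. The map $v\mapsto b(v,v)^{1/2}$ is a $G$-invariant linear form, hence is zero; so $b$ is alternating (Fong's lemma). If $V$ is not exceptional, we put $H_V=\Res_{F/\F_2}\Sp(b)$. If $V$ is exceptional, we scale $\kappa$ so that its polar form is $b$, and we put $H_V=\Res_{F/\F_2}\Or(\kappa)$.

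Every exceptional module is of the third type. Let $H=\prod H_V$. The group $H^0$ is reductive. The Dickson invariant identifies $H/H^0$ with the product of the $\Res_{F_V/\F_2}(\Z/2\Z)$ over the exceptional $V$.

\begin{stm}{Theorem 4.2.4}
{\rm (i)} Reduction modulo $\rad$ defines a surjective homomorphism $\rho:U\to H$.

{\rm (ii)} The kernel $N$ of $U^0\to H^0$ is connected and unipotent.

{\rm (iii)} For every $\F_2$-algebra $R$, the map $U(R)\to(H/H^0)(R)$ is surjective.
\end{stm}

That symplectic factors may have to be replaced by orthogonal ones is shown in [Se 14, \S\S3.5--3.7], for all algebras with involution. The theorem says which factors are replaced in the case of a group algebra.

\subs{4.3}{Three lemmas.}

\begin{stm}{Lemma 4.3.1}
Let $V$ be of type $(4.2.3)$, and let $\kappa$ be a $G$-invariant quadratic form with polar form $b$. For $u=\sum x_gg\in U(R)$ and $v\in R\otimes V$, we have
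$$\kappa(uv)=\kappa(v)+\sum_t c_t(u)\,b(v,tv),$$
where $t$ runs over the elements of order $2$ of $G$, and $c_t(u)$ is the sum of the $x_gx_{gt}$ over the cosets $\{g,gt\}$.
\end{stm}

\pf We have $\kappa(uv)=\sum x_g^2\,\kappa(v)+\sum x_gx_{g'}\,b(v,g^{-1}g'v)$, the second sum being over unordered pairs $\{g,g'\}$ with $g\ne g'$. Here $\sum x_g^2=1$. Group the pairs according to the set $\{t,t^{-1}\}$, where $t=g^{-1}g'$. If $t\ne t^{-1}$, the coefficient of $b(v,tv)$ is $\sum_gx_gx_{gt}$. This is the coefficient of $t$ in $u^*u$, hence is 0.

\begin{stm}{Lemma 4.3.2}
One can choose, for each $V$ of type $(4.2.3)$, a quadratic form $\kappa_V$ with polar form $b$, in such a way that the following holds. Let $H'$ be the product of the $\Res_{F/\F_2}\Or(\kappa_V)$ and of the $H_V$ of the first two types. Then, for every $R$, each element of $H'(R)$ is the reduction of an element of $U(R)$.
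\end{stm}

\pf Let $x\in A$ lift the unit element of the product of the non-trivial factors of $A/\rad$. For $n$ large, $f=(xx^*)^{2^n}$ is an idempotent with the same image. It satisfies $f^*=f$ and has augmentation 0. Write $f=\sum f_gg$, and choose a total order on $G$. Since $\sum f_g^2=0$, we have
$$f=f^*f=a+a^*,\qquad\hbox{where }a=\sum_{g<g'}f_gf_{g'}\,g^{-1}g'.$$
Replacing $a$ by $faf$, we may assume that $a\in fAf$. Put $\kappa_V(v)=b(v,av)$. Its polar form is $b(v,(a+a^*)w)=b(v,w)$.

Let $C=R\otimes fAf$; in this ring $a+a^*=1$. In any quotient of $C$ by a $*$-stable ideal, write $x\equiv y$ when $x+y$ is of the form $z+z^*$. Consider the condition
$$u^*au\equiv a.\leqno(4.3.3)$$
Adding it to its adjoint shows that it implies $u^*u=1$.

Every element $u$ of $H'(R)$ satisfies (4.3.3) in $C/(R\otimes f\rad f)$. Indeed, $u^*au+a$ is hermitian. On a factor of one of the first two types, there is a central $\omega$ with $\omega+\omega^*=1$, so every hermitian element is $\equiv0$. On a factor of the third type, the form $b(v,(u^*au+a)w)$ is alternating, and an alternating matrix is the sum of a matrix and its transpose.

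It remains to lift solutions of (4.3.3) along a $*$-stable ideal $I$ of square zero; this is Wall's argument [Wa 73]. Any lift $u$ satisfies $u^*au\equiv a+r$ for some $r\in I$. Since $r^*a\equiv a^*r$, the element $u'=u(1+r)$ satisfies
$$u'^*au'\equiv a+r+r^*a+ar\equiv a+r+(a^*+a)r=a.$$
After finitely many steps we obtain a unitary $u\in C$. Then $u+(1-f)$ is the required element of $U(R)$.

\medskip
The last lemma is well known.

\begin{stm}{Lemma 4.3.4}
Let $\kappa$ be a quadratic form over $\Fbar$ with non-degenerate polar form $b$. A closed subgroup $\Lambda$ of $\Sp(b)(\Fbar)$ which strictly contains $\Or(\kappa)(\Fbar)$ is the whole symplectic group.
\end{stm}

\pf Put $t_{v,\lambda}(x)=x+\lambda b(x,v)v$. Conjugating by an element which does not fix $\kappa$, we see that $\Lambda$ contains the orthogonal group of a form $\kappa+\ell^2$, with $\ell$ a non-zero linear form. Hence it contains $t_{v,\lambda}$ whenever $\kappa(v)=1$ and $\lambda(1+\ell(v)^2)=1$. On the irreducible quadric $\kappa=1$, the function $\ell$ is not constant, and $\Or(\kappa)$ acts transitively. So, for each $v$ on this quadric, $\Lambda$ contains $t_{v,\lambda}$ for infinitely many $\lambda$. Being closed, $\Lambda$ contains all the transvections, and these generate the symplectic group.

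\subs{4.4}{Proof of theorem 4.2.4.}

By lemma 4.3.1, reduction maps $U$ into $H$. By lemma 4.3.2, its image contains $H'$. If $V$ is exceptional, we thus have $\Or(\kappa_V)\subset\Or(\kappa)$. Since a transvection $t_{v,\lambda}\neq1$ fixes $\kappa$ only when $\lambda\kappa(v)=1$, this forces $\kappa_V=\kappa$.

Let $V$ be of type (4.2.3) and not exceptional. Over $\Fbar$, the group $H_V$ is a product of symplectic groups, indexed by the embeddings of $F$; let $P$ be one of them. Some element of $U(\Fbar)$ does not fix the corresponding extension of $\kappa_V$. This is clear if $\kappa_V$ is not $G$-invariant. If it is, there is a $t$ of order 2 such that $b(v,tv)$ is not identically zero. We then take $u=(1+\lambda)+\lambda t$ with $\lambda\notin\F_2$, and apply lemma 4.3.1.

By lemma 4.3.4, the projection of $\rho(U(\Fbar))$ to $P(\Fbar)$ is surjective. The intersection of these two groups is therefore normal in $P(\Fbar)$. It contains a transvection, since it contains the orthogonal group. So it is $P(\Fbar)$. This proves (i).

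The group $N$ is unipotent, being contained in $1+\rad$. Since $U^0$ is smooth and connected and $H^0$ is reductive, $N$ is connected by [Se 14, lemme 3.6.4]. This proves (ii).

For (iii), it is enough to see that $H'(R)\to(H/H^0)(R)$ is surjective. Let $V$ be exceptional. A locally constant function $\Spec(R\otimes F)\to\Z/2\Z$ is the Dickson invariant of the isometry which equals a fixed reflection where the function is 1, and the identity elsewhere.

\subs{4.5}{Groups without exceptional modules.}

The condition on $b(v,tv)$ comes from the work of Gow and Willems [GW 93] on projective modules of quadratic type. The next proposition follows from their results and those of Gow and Murray [GM 19]; we give a direct proof. Recall that an element of $G$ is {\it real} if it is conjugate to its inverse.

\begin{stm}{Proposition 4.5.1}
Assume that every real element of odd order of $G$ is a product $tt'$ with $t^2=t'^2=1$. Then $G$ has no exceptional module.
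\end{stm}

\pf Suppose that $V$ is exceptional, and let $\chi:G\to F_V\subset\Fbar$ be its trace. If $t^2=1$, the form $b(v,tw)$ is alternating, so $t$ acts on $V$ as some $z+z^*$. If also $t'^2=1$, then $\chi(tt')=\Tr(zt')+\Tr((t'z)^*)=0$. Hence $\chi$ vanishes on the real elements of odd order.

As $\chi(g)=\chi(g^{-1})$, we can then write $\chi(g)=\phi(g)+\phi(g^{-1})$, where $\phi$ is a class function on the elements of odd order. The traces of the simple $\Fbar[G]$-modules form a basis of these class functions. This basis is permuted by $g\mapsto g^{-1}$, and $\chi$ is a fixed element of it. Comparing the coefficients of $\chi$ gives $1=0$.

\smallskip
The hypothesis holds for groups of odd order and for nilpotent groups, where the only real element of odd order is 1. It also holds for the symmetric and alternating groups.

\sect{\S5 - Classification of $G$-trace forms}

\subs{5.1}{Twisted unipotent groups.}

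\begin{stm}{Lemma 5.1.1}
Let $N$ be a smooth connected unipotent $\F_2$-group on which $G$ acts. Let $T$ be a $G$-torsor over an $\F_2$-algebra $R$, and let ${}_TN$ be the twist of $N$ by $T$. Then every \'etale ${}_TN$-torsor over $R$ is trivial.
\end{stm}

\pf The assertion is stable under $G$-equivariant extensions. Using the derived series, and then the images of multiplication by the powers of 2, we reduce to the case where $N$ is commutative and killed by 2. It is then an $A$-module. Using the subgroups $\rad^iN$, we may assume that it is a module over $\bar A=A/\rad$. As an algebraic group, $N$ is isomorphic to $\mathbf G_a^r$, since $\F_2$ is perfect.

The $\F_2$-algebra $\bar A$ is separable. A separability idempotent gives an $\bar A$-linear section of the multiplication $\bar A\otimes N\to N$. So $N$ is a $G$-equivariant direct factor of $\bar A\otimes\mathbf G_a^r$, where $G$ acts only on $\bar A$. The twist of this last group is a vector bundle, and its $H^1$ vanishes on the affine scheme $\Spec R$.

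\subs{5.2}{Proof of Theorem B.}

\noindent 5.2.1. {\it Translation in terms of torsors.} Put $T=\Spec L$ and $T'=\Spec L'$. Let $\Lambda$ be an affine $\F_2$-group scheme with a homomorphism $G\to\Lambda$. We write $I(\Lambda)$ for the twist of $\Lambda$ by $T'\times T$, where $G\times G$ acts by left and right translations. It is the $R$-scheme of isomorphisms between the $\Lambda$-torsors deduced from $T$ and $T'$, and it is functorial in $\Lambda$.

The $G$-form $q_L$ is the twist by $T$ of the unit form on $R[G]$, whose automorphism group is $U\times\boldsymbol\mu_2$; this is the usual descent argument, cf.\ [BFS 94, \S1.5]. Hence:

(5.2.2) {\it We have $q_L\simeq q_{L'}$ if and only if $I(U)$ has an $R$-point.}

Similarly, (b) says that $I(G/G_0)$ has an $R$-point. An $R$-point of $I(H_V)$ is an $R\otimes F_V$-linear isomorphism $V_L\to V_{L'}$ which respects the form defining $H_V$, if there is one.

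\smallskip
\noindent 5.2.3. {\it The conditions are necessary.} This is clear for (a). For (b) and (c), use the homomorphisms $U\to G/G_0$ and $U\to H_V$.

\smallskip
\noindent 5.2.4. {\it Reduction to the case of a perfect ring} (cf.\ [Se 14, \S6.2]). Let $L^{(n)}$ be the base change of $L$ by the $n$-th power of the Frobenius of $R$. The map $x\otimes r\mapsto x^{2^n}r$ is a homomorphism of $G$-Galois algebras $L^{(n)}\to L$, hence an isomorphism. An isomorphism $q_L\simeq q_{L'}$ over $R^{\rm perf}$ comes from an isomorphism $q_{L^{(n)}}\simeq q_{L'^{(n)}}$ for some $n$. It thus gives an isomorphism $q_L\simeq q_{L'}$ over $R$. Since (a), (b), (c) are stable under base change, we may assume that $R$ is perfect.

\smallskip
\noindent 5.2.5. {\it The conditions are sufficient.} Condition (a) implies:

(a$'$) {\it For every non-trivial simple $V$, the $R\otimes F_V$-modules $V_L$ and $V_{L'}$ are isomorphic.}

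\noindent This is all that we shall use of (a).

Each $I(H_V)$ has an $R$-point. For type (4.2.1), this is (a$'$). For type (4.2.2), it follows from (a$'$) and Theorem C (ii), applied to the perfect ring $R\otimes F^+$. For type (4.2.3), it follows from (a$'$) and Theorem C (i) if $V$ is not exceptional, and from (c) if it is. Choose a point $\alpha\in I(H)(R)$.

By (4.1.2), the map $G\to U/U^0$ factors through $G/G_0$. So (b) gives a point $\beta\in I(U/U^0)(R)$. As $U/U^0$ and $H/H^0$ are commutative, $I(U/U^0)$ and $I(H/H^0)$ are torsors under these groups themselves. By theorem 4.2.4 (iii), we can modify $\beta$ so that $\alpha$ and $\beta$ have the same image in $I(H/H^0)(R)$. The pair $(\alpha,\beta)$ is then an $R$-point of $I(\bar U)$, where
$$\bar U=H\times_{H/H^0}U/U^0.$$

By theorem 4.2.4, the homomorphism $U\to\bar U$ is surjective, with kernel $N$. It is the composite of the smooth surjection $U\to U/N^{\rm red}$ and of an isogeny with infinitesimal kernel. Such an isogeny is bijective on points over perfect rings, and every \'etale $R$-algebra is perfect. Thus
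$$1\to N^{\rm red}\to U\to\bar U\to1$$
is an exact sequence of sheaves on the small \'etale site of $R$. On that site, the fibre of $I(U)\to I(\bar U)$ above $(\alpha,\beta)$ is therefore a torsor under the twist of $N^{\rm red}$ by $T$, with $G$ acting by conjugation. By lemma 5.1.1 it has an $R$-point. In view of (5.2.2), Theorem B is proved.

\subs{5.3}{Corollaries.}

\begin{stm}{Corollary 5.3.1}
Assume that $G$ is a $2$-group, or that the $\F_2$-algebra $R$ is semi-local. Then $q_L\simeq q_{L'}$ if and only if $L^{G_0}\simeq L'^{G_0}$.
\end{stm}

\pf By 5.2.4 we may assume that $R$ is perfect. We must deduce (a$'$) and (c) from (b). If $G$ is a 2-group, it has no non-trivial simple module, and there is nothing to prove. If $R$ is semi-local, so is $B=R\otimes F_V$, and (a$'$) holds because both modules are free.

For (c), write $[a,c]$ for the form $ax^2+xy+cy^2$. A quadratic space of even rank over the semi-local ring $B$ is an orthogonal sum of planes $[a,c]$ with $a\in B^\times$, cf.\ [Bae 78, I.3]. Since $a$ is a square, $[a,c]\simeq[1,ac]$. Moreover $[1,c]\perp[1,c']\simeq[1,c+c']\perp[0,0]$, and $[1,c]\simeq[1,c+\lambda^2+\lambda]$. So such a space is determined by its rank and its Arf invariant.

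The Arf invariant of $V_L$ is that of $V$, plus the class of the $\Z/2\Z$-torsor deduced from $T$ by the Dickson invariant $G\to\Z/2\Z$. This character is trivial on $G_0$, because $G_0\subset U^0$. Hence (b) implies (c).

\medskip
Taking $L'$ split in Theorem B, we obtain:

\begin{stm}{Corollary 5.3.2}
A $G$-Galois algebra $L$ over an $\F_2$-algebra $R$ has a self-dual normal basis if and only if it has a normal basis, $L^{G_0}$ is split, and $V_L$ is isometric to $R\otimes V$ for every exceptional $V$.
\end{stm}

\begin{stm}{Corollary 5.3.3}
Let $L$ be a $G$-Galois algebra over an $\F_2$-algebra, and assume that $L$ has a normal basis.

{\rm (i)} If $|G|$ is odd, $L$ has a self-dual normal basis.

{\rm (ii)} If $\Spec L$ is connected and $G$ has no exceptional module, $L$ has a self-dual normal basis if and only if $G$ is generated by elements of odd order and elements of order $2$.
\end{stm}

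\pf In case (i), $G=G_0$ and proposition 4.5.1 applies. In case (ii), $L^{G_0}$ has no non-trivial idempotent, so it is split exactly when $G=G_0$. By [Se 14, prop.5.3.2], this is the stated condition on $G$.

\sect{\S6 - Complements}

\subs{6.1}{Condition (c) over a Dedekind ring.}

Let $G=C_3\rtimes C_4$ be the non-trivial semi-direct product. Its simple module $V=\F_4$, with the norm form, is exceptional, because the only element of order 2 acts trivially on it. Let $R$ be a Dedekind $\Fbar$-algebra having an invertible module $P$ of order 3, for instance the ring of an elliptic curve minus a point. Let $L$ be induced from a $C_3$-Galois algebra $R\oplus P\oplus P^{-1}$.

The two non-trivial characters of $C_3$ induce isomorphic $G$-modules, and $P\oplus P^{-1}\simeq R^2$. Hence $L$ has a normal basis. The algebra $L^{G_0}$ is split, since $C_3\subset G_0$. But $V_L$ is the hyperbolic space $P\oplus P^{-1}$, which does not represent 1. So $L$ has no self-dual normal basis.

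\subs{6.2}{Condition (c) when $G=G_0$.}

We use the following construction. Let $k$ be a field, and let $\Gamma$ be the $k$-group of units of $k[G]$. The quotient map $\Gamma\to\Gamma/G$ is a $G$-torsor between smooth connected affine varieties, and the $\Gamma$-torsor deduced from it is trivial. So $L=k[\Gamma]$ is a domain, and it is a $G$-Galois algebra with a normal basis over $R=L^G$. We call it the {\it universal} algebra over $k$.

\begin{stm}{Proposition 6.2.1}
There is a finite group $G$, generated by elements of odd order, whose universal algebra over $\Fbar$ has no self-dual normal basis.
\end{stm}

\pf {\it The group.} Let $W=(\Z/2\Z)^3\rtimes A_4$ be the group of even permutations and even sign changes of four coordinates. It is generated by its elements of order 3. Write $W=\Phi/\Psi$ with $\Phi$ free of finite rank, and let $\Psi^2$ be the subgroup generated by the squares of $\Psi$. The group $\Phi/\Psi^2$ is finite.

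All its elements of order 2 lie in $\Psi/\Psi^2$. Indeed, let $x\notin\Psi$ with $x^2\in\Psi$. The group $\langle\Psi,x\rangle$ is free, so its projection onto $\Z/2\Z$ with kernel $\Psi$ lifts to $\Z/4\Z$. This lift kills $\Psi^2$ but not $x^2$.

Let $W'$ be the subgroup of $\Phi/\Psi^2$ generated by the elements of odd order; it maps onto $W$. Let $W$ act on $V=\F_4^4$ and on $E=(\F_4^\times)^4$, a sign change acting by conjugation. Put $G=E\rtimes W'$. This group is generated by elements of odd order, and it acts on $V$ preserving $\kappa(z)=\sum z_i\bar z_i$.

Over $\Fbar$, the weights of $E$ on $V$ are eight distinct characters $\pm x_1,\dots,\pm x_4$, which $W$ permutes transitively. So $V$ is absolutely simple. Every element of order 2 of $G$ is conjugate to an element of $W'$, hence acts trivially on $V$. Thus $V$ is exceptional.

{\it The obstruction.} It is an Euler class, in the spirit of [EG 95]. Let $S=\Gamma/E$. Over $S$, the space $V_L$ has a Lagrangian subbundle $\Lambda$, the sum of the line bundles attached to $x_1,\dots,x_4$. Suppose that $L$ has a self-dual normal basis. By corollary 5.3.2, $V_L$ has a section $w$ with $\kappa(w)=1$. At no point does $w$ lie in $\Lambda=\Lambda^\perp$. So $b(w,\cdot)$ is a nowhere vanishing section of the dual of $\Lambda$, and $c_4(\Lambda)=0$ in the Chow ring of $S$.

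Let us compute this ring. Let $V_\alpha$ be the simple $\Fbar[G]$-modules. As an $E$-variety, $\Gamma$ is the product of $\prod\GL(V_\alpha)$ and of a linear representation. By a theorem of Grothendieck, the Chow ring of the frame bundle of a vector bundle is the quotient of that of the base by the Chern classes of positive degree; see [To 99] for this, and for the Chow ring of $BE$. Hence
$$\CH^*(S)/3=\F_3[x_1,\dots,x_4]\big/\big(c_j(V_\alpha|_E):j>0\big),$$
and $c_4(\Lambda)=x_1x_2x_3x_4$.

Consider the images $c_j$ of the $c_j(V_\alpha|_E)$ in the ring $C=\F_3[x_1,\dots,x_4]/(x_1^2,\dots,x_4^2)$. They are invariant under the even sign changes, so $c_1=c_2=c_3=0$. Newton's formula then gives $-4c_4=\sum\chi^4$, where $\chi$ runs over the weights of $V_\alpha$. But every linear form $\chi$ satisfies $\chi^3=0$ in $C$. So $c_4=0$, and $C$ is a quotient of $\CH^*(S)$. Since $x_1x_2x_3x_4\ne0$ in $C$, we have a contradiction.

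\smallskip
\noindent{\it Remark.} We have not determined all the groups $G$ for which (c) follows from (a) and (b). Proposition 4.5.1 gives only a sufficient condition.

\subs{6.3}{Comparison with characteristic 0.}

\begin{stm}{Proposition 6.3.1}
Let $G$ be a non-abelian group of odd order. Its universal algebra over $\mathbf Q$ has no self-dual normal basis.
\end{stm}

\pf Such a basis would give a morphism $\varphi$ from $\Gamma$ to the unitary group of $\mathbf Q[G]$, with $\varphi(xg)=\varphi(x)g$ for $g\in G$. The real points of this unitary group form a compact set. Let $x\in\Gamma(\mathbf R)$, and let $n\in\mathbf R[G]$ be nilpotent. The map $\lambda\mapsto\varphi(x(1+\lambda n))$ is polynomial and bounded, hence constant.

Since $|G|$ is odd, $\mathbf R[G]$ is a product of $\mathbf R$ and of matrix algebras over $\mathbf C$. A commutator $g\ne1$ of $G$ has determinant 1 in each factor, so it is a product of unipotent elements. Hence $\varphi(g)=\varphi(1)$, which contradicts $\varphi(g)=\varphi(1)g$.

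\sect{References}

{\small
\noindent[ADF 17] A. Asok, B. Doran \& J. Fasel, {\it Smooth models of motivic spheres and the clutching construction}, Int. Math. Res. Not. (2017), 1890-1925.

\noindent[AFH 22] A. Asok, J. Fasel \& M.J. Hopkins, {\it Localization and nilpotent spaces in $\A^1$-homotopy theory}, Compos. Math. {\bf158} (2022); arXiv:1909.05185.

\noindent[AHW 18] A. Asok, M. Hoyois \& M. Wendt, {\it Affine representability results in $\A^1$-homotopy theory II: principal bundles and homogeneous spaces}, Geom. Topol. {\bf22} (2018), 1181-1225.

\noindent[AHW 20] -------, {\it Affine representability results in $\A^1$-homotopy theory III: finite fields and complements}, Algebr. Geom. {\bf7} (2020); arXiv:1807.03365.

\noindent[Ba 89] E. Bayer-Fluckiger, {\it Self-dual normal bases}, Indag. Math. {\bf51} (1989), 379-383.

\noindent[Bac 24] T. Bachmann, {\it Strongly $\A^1$-invariant sheaves (after F. Morel)}, arXiv:2406.11526.

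\noindent[Bae 78] R. Baeza, {\it Quadratic Forms over Semilocal Rings}, Lect. Notes in Math. {\bf655}, Springer-Verlag, 1978.

\noindent[BFS 94] E. Bayer-Fluckiger \& J-P. Serre, {\it Torsions quadratiques et bases normales autoduales}, Amer. J. Math. {\bf116} (1994), 1-64.

\noindent[BL 90] E. Bayer-Fluckiger \& H.W. Lenstra, Jr, {\it Forms in odd degree extensions and self-dual normal bases}, Amer. J. Math. {\bf112} (1990), 359-373.

\noindent[CT 25] Ph. Cassou-Nogu\`es \& M.J. Taylor, {\it On the quadratic structure of torsors over affine group schemes} (with an appendix by D. Tossici), arXiv:2509.04978.

\noindent[EG 95] D. Edidin \& W. Graham, {\it Characteristic classes and quadric bundles}, Duke Math. J. {\bf78} (1995), 277-299.

\noindent[GM 19] R. Gow \& J. Murray, {\it Quadratic principal indecomposable modules and strongly real elements of finite groups}, Proc. Amer. Math. Soc. {\bf147} (2019); arXiv:1803.03182.

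\noindent[GW 93] R. Gow \& W. Willems, {\it Quadratic geometries, projective modules and idempotents}, J. Algebra {\bf160} (1993), 257-272.

\noindent[Ha 61] B. Harris, {\it On the homotopy groups of the classical groups}, Ann. of Math. {\bf74} (1961), 407-413.

\noindent[Hi 81] H. Hiller, {\it $\lambda$-rings and algebraic $K$-theory}, J. Pure Appl. Algebra {\bf20} (1981), 241-266.

\noindent[HK 20] A. Hogadi \& G. Kulkarni, {\it Gabber's presentation lemma for finite fields}, J. reine angew. Math. {\bf759} (2020), 265-289.

\noindent[Kr 80] C. Kratzer, {\it $\lambda$-structure en $K$-th\'eorie alg\'ebrique}, Comment. Math. Helv. {\bf55} (1980), 233-254.

\noindent[Ma 01] M. Mazur, {\it Remarks on normal bases}, Colloq. Math. {\bf87} (2001); arXiv:math/9710223.

\noindent[Mo 12] F. Morel, {\it $\A^1$-Algebraic Topology over a Field}, Lect. Notes in Math. {\bf2052}, Springer-Verlag, 2012.

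\noindent[MV 99] F. Morel \& V. Voevodsky, {\it $\A^1$-homotopy theory of schemes}, Publ. Math. IHES {\bf90} (1999), 45-143.

\noindent[Se 14] J-P. Serre, {\it Bases normales autoduales et groupes unitaires en caract\'eristique $2$}, Transform. Groups {\bf19} (2014), 643-698.

\noindent[ST 75] R.G. Swan \& J. Towber, {\it A class of projective modules which are nearly free}, J. Algebra {\bf36} (1975), 427-434.

\noindent[To 99] B. Totaro, {\it The Chow ring of a classifying space}, Proc. Sympos. Pure Math. {\bf67} (1999), 249-281.

\noindent[Wa 73] C.T.C. Wall, {\it On the classification of hermitian forms III. Complete semilocal rings}, Invent. Math. {\bf19} (1973), 59-71.
\par}

\end{document}
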